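# Global weak solutions of θₜ + (θHθ)ₓ = 0 without viscosity or compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae and Granero-Belinchón proved that θₜ + (θHθ)ₓ = 0 on the circle has a global weak solution, with bounded entropy and $L^2_tH^{1/2}_x$ regularity, for every nonnegative datum in $L^{1+s}$. We give a complete one-page proof that uses no regularized equation, no existence theory for PDEs and no compactness theorem. We construct one Fourier series whose Abel means are all exact, smooth, positive solutions. The proof gives the entropy balance as an equality, under the optimal hypothesis on the datum. A separate short argument proves their higher-dimensional version of the theorem.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $Q_T=\mathbb T\times(0,T)$. The Hilbert transform $H$ and the operator $\Lambda=\partial_xH$ have Fourier symbols $-i\operatorname{sgn}k$ and $|k|$. We consider
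$$
\theta_t+(\theta H\theta)_x=0,\qquad \theta(0)=\theta_0\ge0. \tag{1}
$$
A real function $\theta\in L^2(Q_T)$ is a *weak solution* if
$$
\iint_{Q_T}\big(\theta\psi_t+\theta\,H\theta\,\psi_x\big)\,dx\,dt+\int_{\mathbb T}\theta_0\,\psi(\cdot,0)\,dx=0
\quad\text{for all }\psi\in C_c^\infty(\mathbb T\times[0,T)). \tag{2}
$$
It is *global* if it is a weak solution for every $T$. (In [1] the initial term has the opposite sign. Taking $\psi=\psi(t)$ shows that this is a misprint.)

The entropy of $f\ge0$ is
$$
E(f)=\int\eta(f)\,dx,\qquad \eta(a)=a\log a-a+1\ge0 .
$$
As in [1], $\mathcal A_T$ is the set of nonnegative $\theta\in L^\infty(0,T;L^1)$ such that
$$
\sup_{0\le t<T}E(\theta(t))+\int_0^T\|\Lambda^{1/2}\theta\|_2^2\,dt<\infty .
$$
By Parseval's identity, $\mathcal A_T\subset L^2(Q_T)$.

The main theorem of [1], Theorem 3.1 there, says that *if $0\le\theta_0\in L^{1+s}$ for some $s>0$, then (1) has a weak solution in $\mathcal A_T$ for all $T$.* Such data have finite entropy, so that theorem is contained in the following one.

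**Theorem 1.** *Let $0\le\theta_0\in L^1(\mathbb T)$ have mean $M$. Then (1) has a global weak solution $\theta$ such that, for every $t>0$, the function $\theta(t)$ has mean $M$,*
$$
0\le\theta(t)\le M+\sqrt{2M/t}, \tag{3}
$$
*and, as an identity in $[0,\infty]$,*
$$
E(\theta(t))+\int_0^t\|\Lambda^{1/2}\theta\|_2^2\,d\tau=E(\theta_0). \tag{4}
$$
*In particular, if $E(\theta_0)<\infty$, then $\theta\in\mathcal A_T$ for all $T$.*

Section 2 contains the whole proof. Section 3 adds uniqueness and shows that finite entropy is necessary. Section 4 proves the higher-dimensional version, [1, Theorem 3.4 and Corollary 3.5]. The other theorems of [1] concern different models and are not treated here.

### Previous results and proofs

*Vanishing viscosity.* The proof in [1] mollifies the datum and adds $\epsilon\theta_{xx}$ to the equation. It takes global smooth solvability of this nonlocal parabolic problem as given. It then uses a minimum principle, the entropy estimate, interpolation, an $H^{-2}$ bound on $\theta_t$ and the Aubin–Lions lemma. The most recent treatment of the entropy estimate that I know, by Pesce [15] in 2026, also uses viscosity and Aubin–Lions. It is written on the line, with an application to the circle, and gives the analogue of (4) as an inequality.

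*Measure solutions.* Well-posedness for probability measures is known through Wasserstein gradient flows on the line (Carrillo, Ferreira and Precioso [7]). On the circle it is known through limits of stochastic particle systems (Cépa and Lépingle [9]) and through viscosity solutions of the integrated equation (Bertucci and Pesce [3]). The last paper also proves $L^\infty$ regularization.

*Complex characteristics.* The link between (1) and the complex Burgers equation is classical, both in fluid mechanics [2] and in free probability [4, 17]. Castro and Córdoba [8] used it on the line to obtain global smooth solutions for strictly positive Hölder data; see also [10]. Biane [5] on the line and Zhong [18] on the circle obtained detailed descriptions of the density for measure data. Offret [14] treats a related equation. The works [5, 8, 10, 14, 18] analyse the characteristic map up to the boundary of its domain, which gives pointwise information that we do not need.

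### What is new

The contribution is the proof. Formula (7) below is the known characteristic, or subordination, formula [4, 18]. The entropy computation for smooth solutions is the one in [1], and Poisson smoothing is a familiar device in free entropy theory [17]. We combine them by **restricting the complex solution to each interior circle $|z|=r$**. These restrictions are exact smooth solutions of (1), and they are the Abel means of a single Fourier series. They therefore converge without a compactness argument, and the characteristic map is never studied at the boundary.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Global smooth approximations | Nonlocal parabolic theory | Rouché and the implicit function theorem |
| Positivity | Minimum principle | Positivity of the Poisson kernel |
| Strong convergence | Interpolation, time-derivative bound, Aubin–Lions | Parseval's identity |
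| Entropy balance in the limit | Bounds | Equality, by monotone convergence |

To my knowledge, this proof and the equality (4) for rough data have not been recorded. I do not claim novelty for uniqueness or for $L^\infty$ regularization.

## 2. Proof of Theorem 1

For $0<r<1$, let $P_r$ be the Fourier multiplier $r^{|k|}$. It averages against the Poisson kernel, which is positive, has mean one, and is at most $\frac{1+r}{1-r}$. If $0\le f\in L^1$, then as $r\uparrow1$,
$$
P_rf\to f\ \text{ in }L^1,\qquad E(P_rf)\to E(f). \tag{5}
$$
The first limit is standard. For the second, Jensen's inequality gives $E(P_rf)\le E(f)$, and Fatou's lemma gives $\liminf E(P_rf)\ge E(f)$.

If $M=0$, take $\theta=0$. From now on, $M>0$.

**Step 1. A holomorphic solution in the disc.** On the unit disc $\mathbb D$, set
$$
G(w)=\frac1{2\pi}\int_{\mathbb T}\frac{e^{iy}+w}{e^{iy}-w}\,\theta_0(y)\,dy .
$$
Then $G$ is holomorphic, $G(0)=M$, and $\operatorname{Re}G(re^{ix})=P_r\theta_0(x)$. Hence
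$$
0<\operatorname{Re}G(w)\le M\,\frac{1+|w|}{1-|w|}. \tag{6}
$$
For $z\in\mathbb D$ and $t\ge0$, consider the equation
$$
w=z\,e^{-tG(w)}. \tag{7}
$$
Its right side has modulus at most $|z|$. By Rouché's theorem on the circles $|w|=R$ with $|z|<R<1$, it has exactly one root $w=w(z,t)$ in $\mathbb D$, and this root is simple. Simplicity means that $J:=1+twG'(w)\ne0$.

By the implicit function theorem, $w$ is smooth on $\mathbb D\times[0,\infty)$ and holomorphic in $z$. Differentiating (7) gives
$$
J\,w_t=-w\,G(w),\qquad J\,z\,w_z=w .
$$
Thus $w_t=-G(w)\,z\,w_z$. Also $w(z,0)=z$ and $w(0,t)=0$. So $F(z,t):=G(w(z,t))$ satisfies
$$
F_t=-zFF_z,\qquad F(z,0)=G(z),\qquad F(0,t)=M,\qquad \operatorname{Re}F>0. \tag{8}
$$

**Step 2. Each interior circle carries an exact solution.** Write $F=M+2\sum_{k\ge1}a_k(t)z^k$, and put $a_0=M$ and $a_{-k}=\overline{a_k}$. For $0<r<1$, define the smooth positive function
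$$
\theta_r(x,t):=\operatorname{Re}F(re^{ix},t)=\sum_{k\in\mathbb Z}a_k(t)\,r^{|k|}e^{ikx}. \tag{9}
$$
Comparing Fourier coefficients shows that $f(x,t):=F(re^{ix},t)$ equals $\theta_r+iH\theta_r$. Since $f_x=izF_z$, equation (8) reads $f_t=\frac i2(f^2)_x$. Its real part is
$$
\partial_t\theta_r+(\theta_rH\theta_r)_x=0,\qquad \theta_r(0)=P_r\theta_0 .
$$
Multiplying by $\log\theta_r$ and integrating by parts gives
$$
\frac d{dt}E(\theta_r)=\int H\theta_r\,\partial_x\theta_r\,dx=-\|\Lambda^{1/2}\theta_r\|_2^2 .
$$
Therefore
$$
E(\theta_r(t))+2\pi\int_0^t\sum_k|k|\,r^{2|k|}\,|a_k(\tau)|^2\,d\tau=E(P_r\theta_0). \tag{10}
$$

**Step 3. Let $r\uparrow1$.** Fix $t>0$ and write $h=\operatorname{Re}F(z,t)>0$. By (7), $|w|\le e^{-th}$. Then (6) gives
$$
h\le M\Big(1+\frac2{e^{th}-1}\Big)\le M+\frac{2M}{th}.
$$
So $h(h-M)\le 2M/t$, and every $\theta_r$ satisfies (3). Since $\theta_r(t)$ has mean $M$,
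$$
\sum_k r^{2|k|}|a_k(t)|^2=\frac1{2\pi}\int\theta_r(t)^2\,dx\le M\big(M+\sqrt{2M/t}\big).
$$
The right side is independent of $r$ and integrable on $(0,T)$. Hence the series
$$
\theta(x,t):=\sum_k a_k(t)e^{ikx}
$$
converges in $L^2(\mathbb T)$ for every $t>0$, and in $L^2(Q_T)$ for every $T$. By (9) and Parseval's identity, $\theta_r=P_r\theta\to\theta$ in both spaces. In particular, $\theta(t)$ has mean $M$ and satisfies (3). We set $\theta(0)=\theta_0$.

Since $H$ is bounded on $L^2$, we have $\theta_rH\theta_r\to\theta H\theta$ in $L^1(Q_T)$. Also $P_r\theta_0\to\theta_0$ in $L^1$. So (2) passes from $\theta_r$ to $\theta$.

Finally, let $r\uparrow1$ in (10), using (5) for the two entropies and monotone convergence for the integral. This gives (4). ∎

## 3. Uniqueness and optimality

The following is the classical moment argument; compare [9].

**Proposition 2.** *Let $0\le\theta_0\in L^1(\mathbb T)$. The solution in Theorem 1 is the only weak solution in $L^2(Q_T)$. A weak solution in $\mathcal A_T$ exists if and only if $E(\theta_0)<\infty$.*

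*Proof.* Let $a_k(t)$ be the Fourier coefficients of any weak solution. Test (2) with $\chi(t)e^{-ikx}$. This shows that $a_k$ has an absolutely continuous representative, with $a_k(0)=\hat\theta_0(k)$ and
$$
a_k'=-k\sum_j(\operatorname{sgn}j)\,a_ja_{k-j}
=-\frac k2\sum_j\big(\operatorname{sgn}j+\operatorname{sgn}(k-j)\big)a_ja_{k-j}.
$$
The sums converge absolutely for almost every $t$, by Cauchy–Schwarz. Thus $a_0\equiv M$. For $k\ge1$ the terms with $j<0$ or $j>k$ vanish, so
$$
a_k'=-kMa_k-k\sum_{j=1}^{k-1}a_ja_{k-j}.
$$
These equations determine $a_1,a_2,\dots$ in turn, and $a_{-k}=\overline{a_k}$. This proves uniqueness. The second assertion then follows from (4). ∎

In particular, the solution constructed in [1] is the one constructed above, and it satisfies the equality (4).

## 4. Higher dimensions

On $\mathbb T^n$, consider
$$
\theta_t+(1-\delta)\,u\cdot\nabla\theta+\delta\,\nabla\cdot(\theta\mathcal R\theta)=0,\qquad\delta>0. \tag{11}
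$$
Here $\mathcal R$ is the Riesz transform, with symbol $-ik/|k|$ for $k\neq0$ and $0$ at $k=0$. The real vector field $u$ is given by $\hat u(k)=m(k)\hat\theta(k)$, where $m$ is bounded and $k\cdot m(k)=0$.

Put $B\theta=(1-\delta)u+\delta\mathcal R\theta$. Then $B$ is bounded on $L^2$, we have $\nabla\cdot B=\delta\Lambda$, and (11) becomes
$$
\theta_t+\nabla\cdot(\theta B\theta)=0 .
$$
Define $Q_T$, $\mathcal A_T$ and weak solutions as before, with $\theta B\theta\cdot\nabla\psi$ as the nonlinear term in (2).

**Theorem 3.** *Let $n\ge1$ and $0\le\theta_0\in L^1(\mathbb T^n)$, with $E(\theta_0)<\infty$. Then (11) has a nonnegative global weak solution such that, for all $t\ge0$,*
$$
\int\theta(t)=\int\theta_0,\qquad
E(\theta(t))+\delta\int_0^t\|\Lambda^{1/2}\theta\|_2^2\,d\tau\le E(\theta_0). \tag{12}
$$
*In particular, $\theta\in\mathcal A_T$ for all $T$.*

This contains [1, Theorem 3.4], where $n=2,3$ and $\theta_0\in L^{1+s}$. It also contains [1, Corollary 3.5], because $|k|^\beta m(k)$ is bounded on $\mathbb Z^n\setminus\{0\}$ when $\beta<0$.

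The proof in [1] again uses viscosity. For $u=0$ on $\mathbb R^n$, there are constructions by several successive regularizations [6, 16] and by minimizing movements [13]. We instead apply Galerkin's method to $\log\theta$. The exponential ansatz comes from Levermore's moment closures [12] and Jüngel's boundedness-by-entropy method [11]. Here it produces a globally solvable ODE, with no added regularization or time discretization. Unlike Section 2, this argument uses subsequences.

*Proof.* **Step 1. An ODE with the exact entropy law.** Let $V_N$ be the space of real trigonometric polynomials with frequencies $|k|\le N$. Given $v(0)\in V_N$, we seek $v(t)\in V_N$ such that $\rho=e^v$ satisfies
$$
\int\rho_t\,\phi=\int\rho\,B\rho\cdot\nabla\phi\qquad\text{for all }\phi\in V_N. \tag{13}
$$
In a basis $(\phi_i)$ of $V_N$, the matrix multiplying $\dot v$ is $\big(\int e^v\phi_i\phi_l\big)_{i,l}$, which is positive definite. So (13) is a smooth ODE and has a maximal solution.

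Take $\phi=1$ and $\phi=v$. Since $\rho\nabla v=\nabla\rho$ and $\nabla\cdot B=\delta\Lambda$, we obtain
$$
\int\rho(t)=\int\rho(0),\qquad
E(\rho(t))+\delta\int_0^t\|\Lambda^{1/2}\rho\|_2^2\,d\tau=E(\rho(0)). \tag{14}
$$

We claim that $v$ stays bounded in $V_N$, so that the solution is global. Otherwise there are times $t_i$ with $\|v(t_i)\|\to\infty$ and $v(t_i)/\|v(t_i)\|\to p\ne0$. A nonzero trigonometric polynomial vanishes only on a null set, so $|v(x,t_i)|\to\infty$ for almost every $x$. For every $L>0$,
$$
0<\int\rho(0)=\int\rho(t_i)\le e^L\,\big|\{|v(t_i)|\le L\}\big|+\frac1L\int\rho(t_i)\,|\log\rho(t_i)| .
$$
The last integral is bounded uniformly in $i$, by (14) and the inequality $a|\log a|\le\eta(a)+a+1$. Letting $i\to\infty$ and then $L\to\infty$ gives a contradiction.

**Step 2. The initial data.** Put $f_j=\min\{j,\max\{1/j,\theta_0\}\}$. Since $f_j$ lies between $1$ and $\theta_0$, we have $f_j\to\theta_0$ in $L^1$ and $E(f_j)\le E(\theta_0)$.

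The Fejér means of $\log f_j$ converge to it in $L^1$. They take values in $[-\log j,\log j]$, where $e^v$ and $\eta(e^v)$ are Lipschitz functions of $v$. We can therefore choose $N_j\ge j$ and $p_j\in V_{N_j}$ such that
$$
e^{p_j}\to\theta_0\ \text{ in }L^1,\qquad E(e^{p_j})\le E(\theta_0)+1/j .
$$
Let $\rho_j$ solve (13) with $N=N_j$ and $v(0)=p_j$.

**Step 3. The limit.** By (14) and Parseval's identity, uniformly in $j$,
$$
|\hat\rho_j(k,t)|\le C,\qquad
\int_0^T\|\rho_j\|_2^2\,dt\le C_T,\qquad
\int_0^T\sum_{|k|>K}|\hat\rho_j(k,t)|^2\,dt\le\frac CK . \tag{15}
$$
For $j\ge|k|$, equation (13) gives $|\partial_t\hat\rho_j(k,t)|\le C|k|\,\|\rho_j(t)\|_2^2$. For each fixed $k$, the functions $\hat\rho_j(k,\cdot)$ thus have uniformly bounded size and variation on $[0,T]$. By Helly's selection theorem and a diagonal argument, along a subsequence they converge for every $k$ and every $t\ge0$.

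Apply dominated convergence to the modes $|k|\le K$, and (15) to the remaining modes. It follows that $(\rho_j)$ is Cauchy in $L^2(Q_T)$ for every $T$. Call the limit $\theta\ge0$. Then $\rho_jB\rho_j\to\theta B\theta$ in $L^1(Q_T)$.

Given a test function $\psi$, let $\psi_j(t)$ be the Fourier projection of $\psi(t)$ onto $V_{N_j}$. Since $\psi$ is smooth, $\psi_j\to\psi$ in $C^1$. Take $\phi=\psi_j(t)$ in (13), integrate by parts in time, and let $j\to\infty$. This shows that $\theta$ is a weak solution.

For each fixed $t$, the entropy bound makes $(\rho_j(t))$ uniformly integrable, hence relatively weakly compact in $L^1$ by the Dunford–Pettis theorem. Its Fourier coefficients converge, so it has a weak limit. This limit equals $\theta(t)$ for almost every $t$, and we use it to define $\theta(t)$ for all $t$.

The functional $E$ is convex and, by Fatou's lemma, lower semicontinuous in $L^1$. It is therefore weakly lower semicontinuous. Passing to the limit in (14), with Fatou's lemma on the Fourier side for the dissipation, gives (12). ∎
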